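\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ovl}{\overline}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\WZ}{\mathrm{WZ}}
\newcommand{\Alt}{\mathrm{Alt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{On the converse to Minasyan's theorem on the Wilson-Zalesskii property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan proved that double coset separable groups have the Wilson-Zalesskii property. We upgrade this implication to an equivalence: a residually finite group $G$ is double coset separable if and only if $G*\Z$ has the Wilson-Zalesskii property. We show that the factor $\Z$ cannot be omitted, by constructing a finitely generated LERF group which has the Wilson-Zalesskii property but is not double coset separable. We also prove that Minasyan's theorem does not extend to intersections of three subgroups, even in product separable groups.
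\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a residually finite group, and write $\ovl S$ for the closure of a subset $S\subseteq G$ in the profinite completion $\widehat G$. The subset $S$ is \emph{separable} if $\ovl S\cap G=S$. The group $G$ is \emph{LERF}, \emph{double coset separable} or \emph{product separable} if, respectively, every product of one, of two or of finitely many finitely generated subgroups is separable.

We say that $G$ \emph{satisfies $\WZ_n$} if
\begin{equation}\label{eq:WZ}
\ovl{H_1}\cap\dots\cap\ovl{H_n}=\ovl{H_1\cap\dots\cap H_n}\ \text{ in }\widehat G
\end{equation}
for all finitely generated $H_1,\dots,H_n\leqslant G$. Condition $\WZ_2$ is the \emph{Wilson-Zalesskii property} of Antol\'{\i}n and Jaikin-Zapirain \cite{AJ}, which goes back to \cite{WZ}.

Minasyan \cite[Theorem~1.1 and Corollary~1.2]{Min23} showed that every double coset separable group has this property. He also found a LERF group which has neither property. Further LERF groups that are not double coset separable, including the first Grigorchuk group, have since been found by D'Angeli and Rodaro \cite{DR}. This leaves two natural questions. Does the converse of Minasyan's theorem hold, at least for LERF groups? Does double coset separability imply \eqref{eq:WZ} for more than two subgroups? In this paper we answer both.

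We start by showing that double coset separability can be expressed entirely in terms of intersections.

\begin{thm}\label{thm:equiv}
For a residually finite group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is double coset separable;
\item[(b)] $G*\Z$ has the Wilson-Zalesskii property.
\end{itemize}
If $G$ is a free product of two non-trivial groups, then they are also equivalent to
\begin{itemize}
\item[(c)] $G$ has the Wilson-Zalesskii property.
\end{itemize}
\end{thm}

Our main result is that (c) does not imply (a) in general, even if we assume that $G$ is LERF and satisfies \eqref{eq:WZ} for all $n$.

\begin{thm}\label{thm:converse}
There is a $2$-generated torsion group $\Gamma$ such that every finite direct power of $\Gamma$ is LERF and satisfies $\WZ_n$ for all $n$, but $\Gamma^3$ is not double coset separable.
\end{thm}

\begin{cor}
The Wilson-Zalesskii property of finitely generated LERF groups is preserved neither by free products nor by passing to overgroups of index $2$.
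\end{cor}

\begin{proof}
The groups $\Z$, $\Gamma^3$ and $\Gamma^6$ have the property. By Proposition~\ref{prop:detect} below, $\Gamma^3*\Z$ and $\Gamma^3\wr C_2$ do not.
\end{proof}

The second question also has a negative answer, even under a much stronger hypothesis.

\begin{thm}\label{thm:multiple}
For every $n\geqslant2$ there is a finitely generated product separable group that satisfies $\WZ_n$ but not $\WZ_{n+1}$.
\end{thm}

We do not know whether there are finitely presented groups with the properties of $\Gamma^3$, or with those in Theorem~\ref{thm:multiple}.

Theorem~\ref{thm:equiv} has a short proof, given in Section~\ref{sec:detect}. The other two theorems rely on an infinite simple group which is a limit of finite alternating groups and whose proper finitely generated subgroups are finite. We build it by Olshanskii's method of iterated quotients of hyperbolic groups \cite{Ol}, keeping all the intermediate groups cubulated. Cubical small cancellation was used for a related purpose by Arenas \cite{Ar}. A step of independent interest is Proposition~\ref{prop:alt}, which solves a problem of Caprace \cite[Problem~5.19(i)]{Cap} for groups without subgroups of index $2$.

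The group $\Gamma$ is then a diagonal product of alternating groups, in the manner of B.~H.~Neumann \cite{Neu}. Each of its finitely generated subgroups is finite or has finite index; the first residually finite torsion groups of this kind are due to Ershov and Jaikin-Zapirain \cite{EJ}.

\section{Detecting double cosets by intersections}\label{sec:detect}

\begin{prop}\label{prop:detect}
Let $G$ be a residually finite group. If $G*\Z$ or $G\wr C_2$ has the Wilson-Zalesskii property, then $G$ is double coset separable.
\end{prop}

\begin{proof}
Suppose that $H,K\leqslant G$ are finitely generated and $g\in G\setminus HK$ belongs to $\ovl{HK}=\ovl H\,\ovl K$. Write $g=\hat h\hat k$, with $\hat h\in\ovl H$ and $\hat k\in\ovl K$.

In $G*\langle t\rangle$ set $A=\langle H,t\rangle$ and $B=\langle K,tg\rangle$. An element of $B\setminus K$ can be written as
\[k_0(tg)^{\epsilon_1}k_1\cdots(tg)^{\epsilon_n}k_n,\]
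where $k_i\in K$, $\epsilon_i=\pm1$, and $k_i\neq1$ whenever $\epsilon_i=-\epsilon_{i+1}$. No letters $t^{\pm1}$ cancel in this expression. So, if the element lies in $A$, all its coefficients from $G$ lie in $H$. But $H$ meets neither $gK$ nor $Kg^{-1}$. This forces $\epsilon_1=1$, $\epsilon_n=-1$ and $\epsilon_{i+1}=-\epsilon_i$ for all $i$. Thus $A\cap B$ lies in the index $2$ subgroup of elements with even exponent sum in $t$. The element $t\hat h=tg\hat k^{-1}\in\ovl A\cap\ovl B$ is not in the closure of this subgroup, so \eqref{eq:WZ} fails.

In $G\wr C_2=(G\times G)\rtimes\langle\tau\rangle$ set $A=H\wr C_2$ and $B=(1,g)(K\wr C_2)(1,g)^{-1}$. The elements of $B$ outside $G\times G$ have the form $(k_1g^{-1},gk_2)\tau$, with $k_1,k_2\in K$, so none of them is in $A$. However, $(\hat kg^{-1},g\hat k^{-1})\tau=(\hat h^{-1},\hat h)\tau\in\ovl A\cap\ovl B$, so \eqref{eq:WZ} fails again.
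\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Coulbois \cite{Cou} proved that a free product of two double coset separable groups is double coset separable. Together with \cite[Corollary~1.2]{Min23}, this shows that (a) implies (b) and (c). By Proposition~\ref{prop:detect}, (b) implies (a).

Now assume that $G=G_1*G_2$, with $G_1,G_2$ non-trivial, satisfies (c). Let $L$ be the kernel of the map from $G$ onto $Q_1\times Q_2$, where $Q_i$ is a non-trivial finite quotient of $G_i$. The quotient of the Bass-Serre tree by $L$ contains a cycle, so $L\cong U*\Z$ for some group $U$. Having finite index in $G$, the group $L$ inherits the Wilson-Zalesskii property. Hence $U$ is double coset separable, and so is $L$, by \cite{Cou}. Finally, for finitely generated $H,K\leqslant G$, the set $HK$ is a finite union of two-sided translates of $(H\cap L)(K\cap L)$, so it is separable.
\end{proof}

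\section{Quotients of cubulated hyperbolic groups}\label{sec:quotients}

\subsection{Background}
A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Let $\cV$ be the class of non-elementary cubulated hyperbolic groups with no non-trivial finite normal subgroups. In a group from $\cV$, centralisers of non-trivial elements are quasiconvex and have infinite index, and there are finitely many conjugacy classes of torsion elements. We write $E(c)$ for the maximal elementary subgroup containing an element $c$ of infinite order.

The \emph{height} of $U\leqslant G$ is the largest number of distinct cosets $g_iU$ with $\bigcap_ig_iUg_i^{-1}$ infinite. It is finite for quasiconvex subgroups of hyperbolic groups. We will use the following results.

\begin{itemize}
\item[(F1)] A hyperbolic group is cubulated if and only if it is virtually compact special (\cite{Agol}, \cite[Lemma~7.14]{Wise}). Such a group is virtually torsion-free. Its quasiconvex subgroups are separable \cite{HW}, and so are products of two of them \cite{Min06}.

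\item[(F2)] Let $U_1,\dots,U_k$ be quasiconvex subgroups of a hyperbolic group $G$. If no finite index subgroup of $S\leqslant G$ is conjugate into any $U_i$, then $S$ has an element of infinite order none of whose non-trivial powers is conjugate into any $U_i$ \cite[Theorem~1]{Min05}.

\item[(F3)] Let $U$ be a quasiconvex subgroup of height $k\geqslant1$ in a cubulated hyperbolic group $G$. There is a finite almost malnormal family $\cP$ of infinite quasiconvex subgroups, each virtually conjugate into $U$, with the following properties. Suppose that the finite index normal subgroups $N_P\lhd P$, $P\in\cP$, are sufficiently deep, and let $N$ be their normal closure in $G$. Then $G/N$ is hyperbolic, and the image of $U$ is quasiconvex of height less than $k$ \cite[Appendix~A]{Agol}. The group $G/N$ is cubulated, by Wise's Malnormal Special Quotient Theorem \cite{Wise,AGM}. Moreover, if $E$ is a given quasiconvex subgroup such that $\cP\cup\{E\}$ is almost malnormal, then for sufficiently deep $N_P$ it embeds in $G/N$ as an almost malnormal subgroup \cite[Theorem~1.1]{Osin}.

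\item[(F4)] Let $\langle X\mid Y_1,\dots,Y_k\rangle$ be a compact $C'(1/20)$ cubical presentation with $\pi_1X$ hyperbolic. Suppose that each $Y_i$ deformation retracts to a closed geodesic and that $\pi_1Y_i$ is maximal cyclic in $\pi_1X$. Suppose also that every hyperplane of $Y_i$ has contractible complement and an embedded carrier of diameter less than $1/20$ of the systole of $Y_i$. Then the presented group is hyperbolic and acts freely and cocompactly on a CAT(0) cube complex \cite[Lemma~3.4 and Theorem~3.5]{FW}.
\end{itemize}

In (F4), the $C'(1/20)$ condition concerns the intersections of a lift $\widetilde Y_i\subseteq\widetilde X$ with other lifts of the cones, and with carriers of hyperplanes disjoint from $\widetilde Y_i$. It says that these have diameter less than $1/20$ of the systole of $Y_i$.

We always subdivide cube complexes, so that no element swaps the sides of a hyperplane and every element of infinite order has a combinatorial axis \cite{Hag2}.

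Call a subgroup $S$ of $G\in\cV$ \emph{full} if it lies in no quasiconvex subgroup of infinite index. Finite index subgroups of a full subgroup $S$ are full. Indeed, suppose that a finite index normal subgroup of $S$ lies in a quasiconvex subgroup $U$ of infinite index. Then $U_0=\bigcap_{s\in S}sUs^{-1}$ is a finite intersection, so it is quasiconvex, and $S$ lies in its finite extension $SU_0$. Thus (F2) applies whenever $S$ is full and the $U_i$ have infinite index.

\subsection{Making a subgroup finite}
The next lemma is Wise's Special Quotient Theorem \cite{Wise} with some extra control of the quotient.

\begin{lemma}\label{lem:kill}
Let $G\in\cV$, let $U\leqslant G$ be quasiconvex of infinite index, and let $M\lhd G$ have finite index. Then there is $N\lhd G$ such that $N\subseteq M$, $G/N\in\cV$ and the image of $U$ in $G/N$ is finite.
\end{lemma}

\begin{proof}
We use induction on the height $k$ of $U$. If $k=0$, then $U$ is finite. Let $k\geqslant1$. By (F1) we can shrink $M$ so that $|G:UM|>k$ and $G/M$ is not metabelian.

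Take $\cP$ from (F3). By (F2) there is an element $c$ of infinite order with no non-trivial power conjugate into a member of $\cP$ or into the centraliser of a non-trivial torsion element. Then $\cP\cup\{E(c)\}$ is almost malnormal, and $E(c)$ has no non-trivial finite normal subgroups. Apply (F3) with $E=E(c)$ and $N_P\subseteq M$.

A finite normal subgroup of $G/N$ centralises a power of $c$, so it lies in $E(c)$ and is trivial. As $G/N$ is infinite and not metabelian, it follows that $G/N\in\cV$. The image of $U$ has index greater than $k$ and height less than $k$. Since the height of a finite index subgroup equals its index, this image has infinite index, and the induction hypothesis applies to it.
\end{proof}

\subsection{Alternating quotients}
We obtain alternating quotients by regluing a finite cover along a few lifts of a hyperplane. The formula for the new action is modelled on the Haglund-Wise map to a right-angled Artin group \cite{HW}. As in Wilton's work on free groups \cite{Wil}, we conclude by Jordan's theorem.

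\begin{prop}\label{prop:alt}
Suppose that $G\in\cV$ has no subgroups of index $2$, and let $B\subseteq G\setminus\{1\}$ be finite. Then $G$ has epimorphisms onto alternating groups of arbitrarily large degree whose kernels miss $B$.
\end{prop}

\begin{proof}
\emph{Step 1: a non-separating hyperplane.}
Let $G$ act properly and cocompactly on a CAT(0) cube complex $X$. Take $g\in G$ of infinite order, a vertex $o$ on its axis, and a hyperplane $W$ crossing the segment $[o,go]$ of this axis. The stabiliser $C$ of $W$ is quasiconvex. It has infinite index because it contains no non-trivial power of $g$. Give the translates of $W$ a $G$-invariant transverse orientation.

The set $J=\{h\in G\mid hW\text{ crosses }W\}$ is a finite union of $(C,C)$-double cosets, disjoint from $C$. Let $h_1W,\dots,h_lW$ be the translates of $W$, other than $W$, that cross $[o,go]$. The axis crosses each hyperplane at most once, so $h_i\notin\langle g\rangle C$. By (F1) there is a torsion-free $M\lhd G$ of finite index such that
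\[M\cap B=\emptyset,\qquad J\cap CM=\emptyset,\qquad h_1,\dots,h_l\notin\langle g\rangle CM.\]
Two applications of Lemma~\ref{lem:kill} give $N\subseteq M$ such that $G_*=G/N\in\cV$ and both $C$ and $\langle g\rangle$ have finite images in $G_*$. Let $X_*$ be the quotient of the $1$-skeleton of $X$ by $N$. The edges dual to $W$ project to a finite set $Y$ of oriented edges of $X_*$.

No $N$-translate of $W$ crosses $W$. Hence the initial vertices of the edges in $Y$ lie in one component of $X_*\setminus Y$, and so do their terminal vertices. Choose $d\geqslant1$ with $g^d\in N$. By the choice of $M$, every $N$-translate of $W$ crossing $[o,g^do]$ has the form $g^jW$. So this segment projects to a loop which crosses $Y$ at least once, always in the same direction. Therefore the two components coincide, and there is a finite subgraph $Z\supseteq Y$ of $X_*$ such that $Z\setminus Y$ is connected.

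\emph{Step 2: a new action.}
Let $\Sigma\subseteq G_*$ be the finite set consisting of the images of $C$ and $J$ and of all $h$ with $hZ\cap Z\neq\emptyset$. Let $x_1,\dots,x_s$ be non-trivial generators of $G_*$. Their conjugacy classes are infinite. So we can successively choose $\delta_1,\dots,\delta_s\in G_*$ such that $\delta'\delta^{-1}\notin\Sigma$ for any two distinct entries $\delta,\delta'$ of the list
\[\Delta=(\delta_1,\delta_1x_1,\dots,\delta_s,\delta_sx_s).\]
Let $Q=G_*/N_*$ be any finite quotient into which $\Sigma\cup\Delta\Delta^{-1}$ injects. Then the subgraphs $\nu\delta^{-1}Z$, for $\nu\in N_*$ and $\delta\in\Delta$, are pairwise disjoint.

The group $G$ acts on $Q$ by left multiplication. Let $\sigma$ be the involution of $Q$ which swaps $c\delta_i$ with $c\delta_ix_i$, for all $c\in C$ and all $i$, and fixes the other points. It commutes with $C$. For $h\in J$, the supports of $\sigma$ and $h\sigma h^{-1}$ are disjoint, by the choice of $\Delta$ and because $J$ misses the kernel of $G\to Q$.

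Put $\sigma_e=h\sigma h^{-1}$ if the edge $e$ of $X$ is dual to $hW$, and $\sigma_e=1$ if $e$ is dual to no translate of $W$. Opposite edges of a square receive equal involutions, and adjacent edges of a square receive commuting ones. Hence the product $\sigma(x,y)=\sigma_{e_1}\cdots\sigma_{e_k}$ along an edge path from $x$ to $y$ depends only on $x$ and $y$. Since $\sigma(hx,hy)=h\sigma(x,y)h^{-1}$, the formula
\[\rho(h)=\sigma(o,ho)\,h\]
defines an action of $G$ on $Q$. For each fixed $h$, the permutation $\rho(h)$ differs from left multiplication by $h$ on a set whose size is bounded independently of $Q$.

\emph{Step 3: $\rho(N)$ is transitive.}
Let $f$ be the map from $Q$ to the set of $\rho(N)$-orbits. The group $G_*$ acts on this set via $\rho$. For a vertex $x$ of $X$ put $\Phi(x)=f(\sigma(o,x)(1))$. From $\sigma(o,h^{-1}x)=\rho(h^{-1})\sigma(o,x)h$ we obtain
\begin{equation}\label{eq:Phi}
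f\bigl(\sigma(o,x)(h)\bigr)=h\cdot\Phi(h^{-1}x)\quad\text{for all }h\in G.
\end{equation}
In particular, $\Phi$ descends to $X_*$. It takes equal values at the ends of an edge $e$ unless $\sigma_e$ moves $1$, that is, unless $e$ projects into some $\nu\delta^{-1}Y$. Such an edge can be bypassed in $\nu\delta^{-1}(Z\setminus Y)$, which contains no edges of this kind. Thus $\Phi$ has a constant value $\lambda$.

Now \eqref{eq:Phi} shows that $f(h)=h\cdot\lambda$ and that $f\circ\sigma(o,x)=f$ for all $x$. Applying this to the ends of an edge dual to $W$, we get $f\circ\sigma=f$. Hence $\delta_i\cdot\lambda=\delta_ix_i\cdot\lambda$ for all $i$. So $G_*$ fixes $\lambda$, and $f$ is constant.

\emph{Step 4: a primitive quotient.}
Since $G_*$ is finitely presented, $N$ is the normal closure of a finite set. Under $\rho$, each element of this set moves at most $R$ points, where $R$ is independent of $Q$. Let $\Omega$ be a coarsest $\rho(G)$-invariant partition of $Q$ into at least two blocks, so that $G$ acts primitively on $\Omega$. By Step~3, one of the normal generators of $N$ moves a block. Thus blocks have size at most $R$, and this generator moves at most $R$ of them.

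By Jordan's theorem \cite[Section~3.3]{DM}, a primitive group with a non-trivial element moving at most $R$ points contains the alternating group, provided that its degree is large in terms of $R$. Here $|\Omega|\geqslant|Q|/R$, and $G$ has no subgroups of index $2$. So $G$ maps onto $\Alt(\Omega)$ when $Q$ is large.

Finally, each $b\in B$ has $R+1$ conjugates with distinct images in $G_*$. Choose $Q$ large, and so that these images stay distinct. At some point of $Q$ all these conjugates act by left multiplication, sending it to $R+1$ distinct points. These points do not lie in one block, so $b$ acts non-trivially on $\Omega$.
\end{proof}

\subsection{Making a subgroup large}

\begin{lemma}\label{lem:enlarge}
Suppose that $G\in\cV$ has no subgroups of index $2$. Let $S\leqslant G$ be full, let $M\lhd G$ have finite index, and let $B\subseteq G\setminus\{1\}$ be finite. Then there is $N\lhd G$ such that $N\subseteq M\subseteq SN$, $N\cap B=\emptyset$ and $G/N\in\cV$.
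\end{lemma}

\begin{proof}
By Proposition~\ref{prop:alt} there are torsion-free normal subgroups $G_1,G_2\lhd G$, missing $B$, whose quotients are alternating groups of distinct large degrees. Put $M_0=M\cap G_1\cap G_2$.

It is enough to find $N\lhd G$ with $N\subseteq M_0\subseteq SN$ and $G/N\in\cV$. Indeed, the image of $S$ then has finite index, and we can repeat the argument in $G/N$. In this second round we take the degrees so large that $S\cap M$ maps onto $G/G_1\times G/G_2$, whence $M=(S\cap M)M_0$.

Let $G$ act properly and cocompactly on a CAT(0) cube complex $X$ with a base vertex $o$. After passing to the essential core \cite{CS}, we can assume that all hyperplane stabilisers have infinite index. By (F2) there are $a,b\in S\cap M_0$ of infinite order such that:
\begin{itemize}
\item no non-trivial power of $a$ or $b$ stabilises a hyperplane or commutes with a non-trivial torsion element;
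\item no non-trivial power of $b$ is conjugate into $\langle a\rangle$.
\end{itemize}
Let $y_1,\dots,y_m$ generate $M_0$. For a large integer $n$ put
\[r_i=y_i\prod_{j=1}^n a^{e_{ij}}b^{e_{ij}},\quad\text{where } e_{ij}=in^2+jn,\]
and let $N$ be the normal closure of $r_1,\dots,r_m$ in $G$. Clearly $N\subseteq M_0\subseteq SN$.

In what follows, all bounds and implied constants are independent of $n$. Let $L_i$ be the $r_i$-invariant broken line through $o$ spelled by the bi-infinite power of $r_i$. Its \emph{syllables}, corresponding to the powers of $a$ and $b$, have lengths of order $n^2$. The Gromov products at its corners are bounded, because $a$ and $b$ have no conjugate non-trivial powers. Hence, for large $n$, the $L_i$ are uniform quasigeodesics and the translation length of $r_i$ has order $n^3$. The convex hull $\widetilde Y_i$ of an axis of $r_i$ is at bounded Hausdorff distance from $L_i$ (see \cite{Hag1}).

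Fix $D\geqslant 0$. Properness of the action and the pigeonhole principle give a constant $\ell$ with two properties. First, no translate of $\langle a\rangle o$ or $\langle b\rangle o$ stays $D$-close to a hyperplane along length $\ell$. Second, if $u\langle p\rangle o$ and $v\langle q\rangle o$, with $p,q\in\{a,b\}$, stay $D$-close along length $\ell$, then $p=q$ and $u^{-1}v\in E(p)$. If they also run in the same direction, then $u^{-1}v$ commutes with a non-trivial power of $p$. The first property shows that $L_i$ is $D$-close to a hyperplane only along subpaths of length $O(n^2)$.

Suppose that a subpath of $L_i$ containing ten syllables is $D$-close to $hL_{i'}$, where $h\in G$. We claim that $i=i'$ and $h\in\langle r_i\rangle$. The letters $a$ and $b$ alternate along both lines. So, by the second property, each of the middle syllables runs along a single syllable of $hL_{i'}$ with the same letter, and their endpoints are boundedly close. The exponents of two such syllables differ by a bounded amount. They are therefore equal, as distinct numbers $e_{ij}$ differ by at least $n$. Thus $i=i'$. The directions agree, since $a^{e_{ij}}$ is followed, but not preceded, by $b^{e_{ij}}$.

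After multiplying $h$ on the right by a power of $r_i$, we can assume that $h$ takes two consecutive syllables $a^{e_{ij}}$, $b^{e_{ij}}$ close to themselves. Then a conjugate of $h$ lies in the finite group $E(a)\cap E(b)$ and commutes with a non-trivial power of $a$. So $h=1$, and the claim is proved.

It follows that the stabiliser of $\widetilde Y_i$ in $G$ is $\langle r_i\rangle$, and that this subgroup is maximal cyclic. It also follows that $\widetilde Y_i$ meets any other translate of any $\widetilde Y_{i'}$, and any hyperplane carrier, in a set of diameter $O(n^2)$.

For $t=1,2$, consider the cubical presentation over $G_t\backslash X$ with cones $\langle hr_ih^{-1}\rangle\backslash h\widetilde Y_i$, where $h$ runs over a transversal of $G_t$ in $G$. It presents $G_t/N$. The systoles of the cones have order $n^3$. So, for large $n$, the presentation is $C'(1/20)$, and the hyperplane carriers in the cones are embedded and as small as (F4) requires. Each cone deformation retracts to the image of the axis. Each hyperplane $U$ of $\widetilde Y_i$ crosses the axis, so the complement of its image in the cone is homeomorphic to the convex region between $U$ and $r_iU$, which is contractible.

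By (F4), both $G_1/N$ and $G_2/N$ are torsion-free, hyperbolic and cubulated. Hence $G/N$ is hyperbolic and cubulated, by (F1). A finite normal subgroup of $G/N$ embeds as a normal subgroup in both of the non-isomorphic simple groups $G/G_1$ and $G/G_2$, so it is trivial. Since $G/N$ maps onto $G/G_1$, it is not trivial, infinite cyclic or infinite dihedral. Thus $G/N\in\cV$.
\end{proof}

\section{A LERF Wilson-Zalesskii group that is not double coset separable}\label{sec:example}

\subsection{A simple limit of alternating groups}
Let $\Lambda=\langle z,z'\mid z^3,z'^3\rangle$, and let $F$ be the kernel of the map $\Lambda\to C_3$ sending $z$ and $z'$ to the same generator. Then $\Lambda\in\cV$, no quotient of $\Lambda$ has a subgroup of index $2$, and $F$ is free of rank $2$.

\begin{prop}\label{prop:monster}
There are a subgroup $R\lhd\Lambda$, contained in $F$, and epimorphisms $\alpha_m\colon\Lambda\to A_m$, $m\in\N$, onto simple alternating groups of strictly increasing degrees, such that the following hold for $T=F/R$.
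\begin{itemize}
\item[(i)] $T$ is infinite and simple, and its proper finitely generated subgroups are finite. The automorphism of $T$ induced by $z$ is not inner.
\item[(ii)] If $w\in R$, then $\alpha_m(w)=1$ for almost all $m$. If $w\in\Lambda\setminus R$, then $\alpha_m(w)\neq1$ for almost all $m$.
\item[(iii)] An endomorphism of $F$ that induces an automorphism of $T$ also induces an automorphism of $A_m=\alpha_m(F)$, for almost all $m$.
\end{itemize}
Moreover, $T$ can be chosen not to be isomorphic to any of finitely many given torsion groups.
\end{prop}

\begin{proof}
Enumerate the elements $w_m$ of $\Lambda$, the finitely generated subgroups $S_m$ of $F$ and the endomorphisms $\phi_m$ of $F$. We construct $R$ as an ascending union of normal subgroups of $\Lambda$, contained in $F$, whose quotients belong to $\cV$. Denote the current term by $R'$; initially it is trivial.

At any moment, finitely many elements outside $R'$ are \emph{protected}. We always apply Lemmas~\ref{lem:kill} and~\ref{lem:enlarge} so that the new kernel lies in $F/R'$ and misses the protected elements. Stage $m$ consists of three steps.

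(1) If $w_m\notin R'$, protect it. If in addition $w_m\in F$, then its normal closure in $F/R'$ is an infinite normal subgroup of a finite index subgroup, so it is full. Use Lemma~\ref{lem:enlarge} to make it equal to the image of $F$.

(2) If the image of $S_m$ is full, use Lemma~\ref{lem:enlarge} to make it equal to the image of $F$. Otherwise use Lemma~\ref{lem:kill} to make it finite.

(3) By Proposition~\ref{prop:alt}, choose $\alpha_m$, of larger degree than before, which kills $R'$ and no protected element. Put
\[D=F\cap\ker\alpha_m\quad\text{and}\quad D'=D\cap\bigcap_{i\leqslant m}\phi_i^{-1}(D).\]
By Lemma~\ref{lem:enlarge}, applied to the images of $D'$ and $D$, we can enlarge $R'$ so that $D=D'R'$. For each $i\leqslant m$ with $\phi_i(D)\not\subseteq D$, there is now some $w\in R'$ with $\phi_i(w)\notin D$. Protect $\phi_i(w)$.

Claim (ii) is immediate. If $\phi_i$ induces an automorphism of $T$, then $\phi_i(R)\subseteq R$. So (3) shows that $\phi_i$ induces an endomorphism of $A_m$ for all $m\geqslant i$. By (ii) this endomorphism is non-trivial for large $m$, so it is an automorphism. This proves (iii).

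If $T$ were finite, then $R$ would be finitely generated and equal to some $R'$, which is impossible. Steps (1) and (2) show that $T$ is simple and that its proper finitely generated subgroups are finite. Suppose that $zw$ centralises $T$ for some $w\in F$. Then it centralises $F/R'$ at some stage. Its centraliser in $\Lambda/R'\in\cV$ has finite index, so $zw\in R'\subseteq F$, a contradiction. This proves (i).

For the last claim, enumerate the countably many normal subgroups of $F$ whose quotient is isomorphic to one of the given torsion groups. At stage $m$, pick an element of $F$ of infinite order modulo $R'$, and protect a non-trivial power of it that lies in the $m$-th subgroup of this list.
\end{proof}

\subsection{The group $\Gamma$}
Call a finitely generated subgroup $S\leqslant F^k$ \emph{connected} if its image in $T^k$ has no proper subgroups of finite index. In this case $S$ and $S\cap R^k$ have the same image in every finite quotient of $F^k$.

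Enumerate the connected subgroups of all the groups $F^k$, and thin out the sequence $(\alpha_m)$ as follows. Suppose that $\alpha_1,\dots,\alpha_m$ have been selected. For each of the first $m$ connected subgroups $S$, choose a finite subset of $S\cap R^k$ that maps onto the image of $S$ in $A_1^k\times\dots\times A_m^k$. Discard the later terms that do not kill these subsets; by (ii) there are only finitely many. Properties (i)--(iii) still hold for the resulting subsequence.

Let $\Gamma$ be the image of $F$ in $\prod_mA_m$. By (ii) there is an epimorphism $\pi\colon\Gamma\to T$ with kernel $N=\Gamma\cap\bigoplus_mA_m$. In particular, $\Gamma$ is a torsion group. Since $F$ is connected and maps onto each $A_1\times\dots\times A_m$, the choice of the subsequence gives $N=\bigoplus_mA_m$.

Any finite quotient of $\Gamma$ factors through $\Gamma/\bigoplus_{j>m}A_j\cong A_1\times\dots\times A_m\times T$, for some $m$, and $T$ has no non-trivial finite quotients. Hence $\widehat\Gamma=\prod_mA_m$.

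Fix $k$ and put $G=\Gamma^k$. We write elements of $\widehat G$ as $\xi=(\xi_1,\xi_2,\dots)$, with $\xi_m\in A_m^k$, and set $\xi^{(m)}=(\xi_1,\dots,\xi_m,1,1,\dots)$. If $H\leqslant G$ is finitely generated and $\pi(H)$ has no proper subgroups of finite index, the choice of the subsequence yields
\begin{equation}\label{eq:truncate}
\xi^{(m)}\in H\quad\text{for all }\xi\in\ovl H\text{ and all sufficiently large }m.
\end{equation}

Now let $H\leqslant G$ be any finitely generated subgroup. Each coordinate projection of $\pi(H)\leqslant T^k$ is finite or equal to $T$. Let $I$ be the set of coordinates of the second kind, and put $H^\circ=H\cap\pi^{-1}(T^I)$. This subgroup has finite index in $H$, and $\pi(H^\circ)$ is subdirect in $T^I$. By Goursat's lemma, $\pi(H^\circ)$ is a direct product of diagonal copies of $T$, twisted by automorphisms. So \eqref{eq:truncate} applies to $H^\circ$.

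As $T$ has trivial centre, $\pi(H^\circ)$ is self-normalising in $T^I$. Thus for each $h\in H$ the coset $\pi(hH^\circ)$ is the set of solutions in $T^k$ of a finite system of equations of the form
\begin{equation}\label{eq:system}
t_i=c\quad(c\in T),\qquad t_j=\phi(t_i)\quad(\phi\in\operatorname{Aut}(T)).
\end{equation}

\begin{lemma}\label{lem:solve}
Let $H_1,\dots,H_n\leqslant G$ be finitely generated, let $h_l\in H_l$, and suppose that $\xi\in\bigcap_lh_l\ovl{H_l^\circ}$. Then $\bigcap_l\pi(h_lH_l^\circ)\neq\emptyset$. If $\xi\in G$, then $\pi(\xi)$ belongs to this intersection.
\end{lemma}

\begin{proof}
Combine the systems \eqref{eq:system} for the $n$ cosets. Lift the constants to $F$, and lift the automorphisms and their inverses to endomorphisms of $F$. By (ii) and (iii), for large $m$ these lifts induce mutually inverse automorphisms of $A_m$, so the system makes sense in $A_m$. By (ii), a tuple from $F$ satisfies an equation in $T$ if and only if it does so in almost all $A_m$. Applying this to $h_l$ and to the finitely many generators of $H_l^\circ$, we see that $\xi_m$ solves the system for almost all $m$. This proves the last claim.

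Form the graph on $\{1,\dots,k\}$ with an edge for each equation $t_j=\phi(t_i)$. On a component involving no equation $t_i=c$, set all the variables equal to $1$. On any other component, one equation $t_i=c$ and a spanning tree determine elements $w_j\in F$ such that the $j$-th coordinate of $\xi_m$ is $\alpha_m(w_j)$ for almost all $m$. The images of the $w_j$ in $T$ then satisfy all the equations of this component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $H\leqslant G=\Gamma^k$ be finitely generated, and let $g\in G\cap\ovl H$. Then $g\in h\ovl{H^\circ}$ for some $h\in H$. By Lemma~\ref{lem:solve}, $h^{-1}g\in H^\circ N^k\cap\ovl{H^\circ}$. This set equals $H^\circ$, because $N^k\cap\ovl{H^\circ}\subseteq H^\circ$ by \eqref{eq:truncate}. Thus $G$ is LERF.

Next let $\xi\in\ovl{H_1}\cap\dots\cap\ovl{H_n}$, with the $H_l$ finitely generated, and choose $h_l\in H_l$ such that $\xi\in h_l\ovl{H_l^\circ}$. Lemma~\ref{lem:solve} provides $g\in G$ and elements $u_l\in h_lH_l^\circ$ which agree with $g$ in almost all coordinates. By \eqref{eq:truncate}, for large $m$ we have
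\[(\xi_1,\dots,\xi_m,g_{m+1},g_{m+2},\dots)=u_l\,(u_l^{-1}\xi)^{(m)}\in H_l\quad\text{for every }l.\]
These elements of $H_1\cap\dots\cap H_n$ converge to $\xi$. So $G$ satisfies $\WZ_n$.

Finally, let $H$ be the diagonal subgroup of $\Gamma^3$ and let $x,y$ be a basis of $F$. Denote by $p$ and $q$ the images in $\Gamma^3$ of $(1,x,y)$ and $(1,zxz^{-1},zyz^{-1})$. The element $\zeta=(\alpha_m(z))_m$ belongs to $\widehat\Gamma$, and $(\zeta,\zeta,\zeta)\in\ovl H$ conjugates $p$ to $q$. Hence $q\in\ovl{HpH}$.

If $q=(u,u,u)\,p\,(v,v,v)$ with $u,v\in\Gamma$, then $v=u^{-1}$, and $z$ acts on $T$ as conjugation by $\pi(u)$. This contradicts (i). So $HpH$ is not separable, and neither is the product $H\cdot pHp^{-1}$.
\end{proof}

\section{A product separable group with a bad multiple intersection}\label{sec:multiple}
In this section we prove Theorem~\ref{thm:multiple}. Fix $n\geqslant2$. We first arrange the required behaviour in a topological vector space, and then realise this space as a central subgroup.

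\subsection{A linear model}
For $j=0,\dots,n$, let $V_j$ be the space of finitely supported vectors in a copy $\ovl V_j$ of the compact space $\F_2^{\N}$. Let $\varepsilon_j\in\ovl V_j$ be the vector with all entries equal to $1$. Put
\[\widehat V=\Bigl(\bigoplus_j\ovl V_j\Bigr)\Big/\langle\varepsilon_j-\varepsilon_{j'}\mid 0\leqslant j,j'\leqslant n\rangle,\qquad V=\bigoplus_jV_j,\qquad U_i=\bigoplus_{j\neq i}V_j.\]
Then $V$ embeds densely in $\widehat V$, and we give it the induced topology. The $\varepsilon_j$ have a common image $\varepsilon\neq0$.

The closure $\ovl U_i$ in $\widehat V$ consists of the classes of vectors whose $i$-th component is $0$ or $\varepsilon_i$. So $U_i$ is closed in $V$, and
\begin{equation}\label{eq:linear}
U_0\cap\dots\cap U_n=0,\qquad\varepsilon\in\ovl U_0\cap\dots\cap\ovl U_n.
\end{equation}

A linear functional on $V$ is continuous if and only if it involves finitely many coordinates and takes the same value on all $\varepsilon_j$. The same holds for $U_i$, with $j\neq i$. Since $n\geqslant2$, a functional on $V$ which is continuous on two different $U_i$ is continuous. Consequently, a sum of open subgroups of two different $U_i$ is open in $V$.

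\subsection{The group}
Take groups $\Gamma_0,\dots,\Gamma_n$ as in Section~\ref{sec:example}, with pairwise non-isomorphic simple quotients $T_0,\dots,T_n$. For each $i$, lift the corresponding maps $F\to A_m$ to the perfect double covers $\widetilde A_m$, and let $E_i$ be the image of $F$ in $\prod_m\widetilde A_m$.

The kernel $Z_i$ of $E_i\to\Gamma_i$ is a central elementary abelian $2$-group. It is infinite, because the preimage of $A_m\leqslant\Gamma_i$ has derived subgroup $\widetilde A_m$. An element of the kernel of $E_i\to T_i$ is central in almost all coordinates, so this kernel is a union of finite normal subgroups of $E_i$.

Give $Z_i$ the topology induced by the profinite topology of $E_i$. Both $Z_i$ and $U_i$ are $\F_2$-spaces of countably infinite dimension, with Hausdorff topologies defined by countably many linear functionals. By a theorem of Mackey \cite{Mac}, two spaces of countable dimension in non-degenerate duality admit dual bases. So there are isomorphisms of topological groups $Z_i\to U_i$.

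Put $P=\prod_iE_i$ and $Z=\prod_iZ_i$. The sum $\theta\colon Z\to V$ of these isomorphisms is a continuous open surjection. We define
\[G=P/W,\quad\text{where }W=\ker\theta.\]
Then $V=Z/W$ is central in $G$, the profinite topology of $G$ induces the given topology on $V$, and $G/V=\prod_i\Gamma_i$. For $I\subseteq\{0,\dots,n\}$, let $G_I\lhd G$ be the image of $P_I=\prod_{i\in I}E_i$.

\begin{lemma}\label{lem:product}
Every finitely generated subgroup of $G$ is commensurable with some $G_I$, and $G$ is product separable.
\end{lemma}

\begin{proof}
Let $H\leqslant P$ be finitely generated, and let $I$ be the set of $i$ such that $H$ maps onto $T_i$. For $i\notin I$ the image of $H$ in $E_i$ is finite. So, passing to a finite index subgroup, we can assume that $H\leqslant P_I$. Now $H$ maps onto $\prod_{i\in I}T_i$, as the factors are non-isomorphic simple groups. The kernel of $P_I\to\prod_{i\in I}T_i$ is a union of finite normal subgroups, and $P_I$ is finitely generated. Hence $P_I=HD$ for some finite $D\lhd P_I$. This proves the first claim.

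Let $L\leqslant P_I$ have finite index. We show that $LW$ is separable in $P$. The subgroup $LZ$ is separable, since $LZ/Z$ has finite index in a direct factor of $\prod_i\Gamma_i$. So it is enough to consider an element $u\in Z$ in the closure of $LW$.

Let $O=\prod_iO_i$ be a finite index normal subgroup of $P$ with $O\cap P_I\subseteq L$. Then $u\in(LO\cap Z)W=(L\cap Z)(O\cap Z)W$. Thus $\theta(u)$ lies in the closure of $\theta(L\cap Z)$. This subgroup is trivial if $I=\emptyset$, open in $U_i$ if $I=\{i\}$, and open in $V$ if $|I|\geqslant2$. It is closed in each case, so $u\in LW$.

It follows that $G$ is LERF. Every finitely generated subgroup of $G$ contains, with finite index, a characteristic subgroup of some $G_I$, and this subgroup is normal in $G$. Therefore any product of finitely generated subgroups is a finite union of cosets of a finitely generated subgroup, and is separable.
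\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
The closure of $V$ in $\widehat G$ is $\widehat V$, and $\widehat G/\widehat V=\prod_i\widehat{\Gamma}_i$. We have $G_{\{i\}}\cap V=U_i$ and $\bigcap_iG_{\{i\}}\subseteq V$. By \eqref{eq:linear}, the $n+1$ subgroups $G_{\{i\}}$ intersect trivially, while their closures all contain $\varepsilon$. So $\WZ_{n+1}$ fails.

It remains to prove $\WZ_n$. By Lemma~\ref{lem:product}, the closure of a finitely generated subgroup of $G$ is a finite union of cosets $h\ovl L$, where $h$ and $L$ lie in this subgroup and $L$ is open in some $G_I$. So it suffices to show that any
\[\xi\in\bigcap_{l=1}^nh_l\ovl{G_{I_l}},\quad\text{with }h_l\in G,\]
is a limit of elements of $\bigcap_lh_lG_{I_l}$.

Put $I=\bigcap_lI_l$. For $i\notin I$, the image of $\xi$ in $\widehat\Gamma_i$ lies in $\Gamma_i$. Hence $\xi\in G\,\widehat V\,\ovl{G_I}$. Translating on the left by an element of $G$ and on the right by an element of $\ovl{G_I}$, we can assume that $\xi\in\widehat V$. We can then choose all $h_l$ in $V$.

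If some $I_l$ is empty, then $\xi\in G$ and there is nothing to prove, as $G$ is LERF. If $|I_l|\geqslant2$, then $V\subseteq h_lG_{I_l}$. Suppose that $I_l=\{i\}$. The kernel of $\widehat E_i\to\widehat\Gamma_i$ is the closure of $Z_i$, so $\ovl{G_{\{i\}}}\cap\widehat V=\ovl U_i$. Thus the $i$-th component of any representative of $\xi-h_l$ is $0$ or $\varepsilon_i$.

At most $n$ indices $i$ occur in this way, so some index $j\in\{0,\dots,n\}$ does not. Using the relations $\varepsilon_i=\varepsilon_j$, we can choose a representative of $\xi$ whose $i$-th component equals that of $h_l$ whenever $I_l=\{i\}$. Approximating its other components by finitely supported vectors, we obtain elements of $\bigcap_lh_lG_{I_l}$ converging to $\xi$.
\end{proof}

\end{document}
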